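\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\A{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bL{{\mathbb L}}
\def\bT{{\mathbb T}}
\def\cC{{\mathcal C}}
\def\cV{{\mathcal V}}
\renewcommand{\P}{{\mathbb P}}

\title{A short proof that the moduli operad descends to $\F_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Manin and Marcolli
that the operad $\{\overline M_{0,n+1}\}$, and more generally each operad
$\{T_{d,n}\}$ of Chen--Gibney--Krashen spaces, descends to an operad of
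constructible sets over $\F_1$. Positivity of the Grothendieck class comes
from interchanging two finite sums, with no blowups, cohomology or generating
series. The torification we use involves no choices, and all the structure
maps are strong morphisms for it, including the permutations of the marked
points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary}

L\'opez Pe\~na and Lorscheid \cite{LL} regard a decomposition of a scheme
into split tori as descent data from $\Z$ to $\F_1$. Manin and Marcolli
\cite{MM} also admit differences of tori as pieces, provided that the class
of the whole scheme in the Grothendieck ring remains a non-negative
combination of classes of tori. Their main result is that the genus zero
moduli operad, and its generalizations built from the spaces $T_{d,n}$ of
\cite{CGK}, descend to $\F_1$ in this sense. We prove it in the following form.

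\begin{theorem}\label{main}
Fix $d\geq 1$. The schemes $T_{d,n}$, which for $d=1$ are the moduli spaces
$\overline M_{0,n+1}$, have canonical structures of $\F_1$-constructible
sets. The operad compositions, the permutations of the marked points and the
forgetful maps are strong morphisms of $\F_1$-constructible sets.
\end{theorem}

This is the result of \cite[\S\S 6--7]{MM}, with one improvement: there the
permutations are only ordinary morphisms, which is a weaker condition.

\smallskip

The substantial point is positivity, which fails for the open stratum. In
\cite{MM} it rests on the summation over trees of \cite{Man} when $d=1$, and
on the iterated blowup construction and the motive of $T_{d,n}$ from
\cite{CGK} in general. It can also be read off from Keel's blowups when $d=1$
\cite{Ke,ACM}, or from the monomial basis for the cohomology of a wonderful
model \cite{Yu,Ga}. A recent route for $\overline M_{0,n}$ and the
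Fulton--MacPherson spaces, due to B\'erczi and Kiem \cite{BK}, analyzes the
fibers of the forgetful map over each tree stratum and obtains a differential
recursion in an auxiliary variable.

We use a single geometric fact, for all $d$ at once. The space $T_{d,n}$ maps
to a projective space, and the fibers are products of smaller spaces of the
same kind. We never need the class of an open stratum, or an enumeration of trees.

\smallskip

In Section \ref{torSec} we recall the definitions and read this fact off the
equations of $T_{d,n}$. It is the familiar operation of cutting a tree at its
root, which underlies the functional equations of \cite{FM,Ge,Man}.

\smallskip

In Section \ref{GrSec} we prove positivity. The formula we reach is the known
count of the monomial basis of \cite{Yu,Ga}; our contribution is its direct
derivation. The closest earlier argument is that of Eur, Ferroni, Matherne,
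Pagaria and Vecchi \cite{EFMPV}, which starts from that basis and runs in the
opposite direction (see Remark \ref{credit}).

\smallskip

In Section \ref{ctorSec} we obtain the torification by recording which
coordinates of the marked points coincide. In Section \ref{opSec} we observe
that the structure maps only copy coordinates, and so respect it.

\section{Torifications and moduli spaces}\label{torSec}

All schemes are separated and of finite type over $\Z$. A \emph{decomposition}
of $X$ is a finite family of locally closed subschemes $X_i$, called pieces,
such that $X(k)=\coprod X_i(k)$ for every field $k$. In that case
$[X]=\sum [X_i]$ in the Grothendieck ring $K_0(\cV_\Z)$. We write
$\bL=[\A^1]$ and $\bT=[\bG_m]$. Since $\bL=\bT+1$, we have
$\N[\bL]\subset\N[\bT]$.

\subsection{Constructible sets over $\F_1$}

\begin{definition}[{\cite[\S 5]{MM}}]\label{defF1}
The class $\cC_{\F_1}$ is generated by the split tori $\bG_m^r$, $r\geq 0$,
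under products, disjoint unions and complements. A \emph{constructible
torification} is a decomposition whose pieces belong to $\cC_{\F_1}$. It makes
$X$ an \emph{$\F_1$-constructible set} if $[X]\in\N[\bT]$. A morphism is
\emph{strong} if the preimage of each piece is a union of pieces.
\end{definition}

Thus $f$ is strong exactly when the piece containing $x$ determines the piece
containing $f(x)$. A product of $\F_1$-constructible sets is again one, with
the products of pieces as its pieces.

\subsection{The moduli spaces $T_{d,n}$}

Fix $d\geq 1$. For a finite set $I$ with $|I|\geq 2$, let
\[
P_I\simeq \P^{d(|I|-1)-1}
\]
be the projective space of lines in $(\Z^d)^I/\Z^d$, the quotient by the
diagonal. A point of $P_I$ is called a \emph{screen} on $I$. It is a
configuration $(p_i)_{i\in I}$ of points of $\A^d$, not all equal, up to
translation and homothety. Its restriction to a subset $J\subset I$ is either
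zero or a screen on $J$.

For a non-empty finite set $S$, consider the closed subscheme
\begin{equation}\label{defT}
T_S=\Bigl\{(x_I)\in\prod_{I\subset S,\ |I|\geq 2}P_I \ :\
x_I|_J\subset x_J \ \text{ whenever } J\subset I,\ |J|\geq 2\Bigr\}.
\end{equation}
If $|S|=1$ this is $\operatorname{Spec}\Z$. Over any field, the moduli space
$T_{d,n}$ represents these compatible families of screens on a set $S$ of
cardinality $n$; see \cite[\S 3]{CGK}, which follows \cite{FM}. Over $\Z$ we
take \eqref{defT} as the definition of $T_{d,n}$.

A bijection of labelling sets acts by relabelling. For $S'\subset S$, the
forgetful map $T_S\to T_{S'}$ keeps the screens with $I\subset S'$. The operad
composition attached to a surjection $f:S\to R$, with fibers $S_r$, is
\begin{equation}\label{compose}
\begin{gathered}
T_R\times\prod_{r\in R}T_{S_r}\longrightarrow T_S,
\qquad (y,(z^r))\longmapsto x,\\
x_I=\begin{cases}
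z^r_I & \text{if } f(I)=\{r\},\\
f^*y_{f(I)} & \text{if } |f(I)|\geq 2,
\end{cases}
\end{gathered}
\end{equation}
where $f^*$ puts the point $i$ at the position of $f(i)$. These are the
boundary inclusions of \cite[\S 3.3]{CGK}; for the resulting operad see also
\cite{We,Fo}. The unit and equivariance axioms are visible from the formula.
So is associativity: given $S\to R\to Q$, both ways of composing pull $x_I$
back from the last of the three sets in which the image of $I$ has more than
one element.

\begin{remark}\label{d1}
For $d=1$, definition \eqref{defT} gives the usual integral model of
$\overline M_{0,n+1}$, which is smooth over $\Z$ \cite{Kn}. Indeed, a stable
curve marked by $S\sqcup\{\infty\}$ has a screen on each $I$: forget the marks
outside $I\sqcup\{\infty\}$, stabilize, and contract the components that miss
$\infty$, as in \cite{Kap}. These screens are compatible on the dense locus of
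smooth curves, so they define a morphism $\overline M_{0,n+1}\to T_S$. Over
each field it is the isomorphism of \cite[Proposition 3.4.3]{CGK}, since the
two agree on smooth curves. A fiberwise isomorphism of finitely presented
schemes with flat source is an isomorphism \cite[17.9.5]{EGA}. Under this
identification, \eqref{compose} is the gluing of curves.
\end{remark}

\subsection{The root screen}

We regard a partition $\pi$ of $S$ as the set of its blocks, and write
$\pi\leq\rho$ if $\pi$ refines $\rho$. For $|\pi|\geq 2$, we identify $P_\pi$
with the linear subspace of $P_S$ consisting of the screens constant on each
block. Let $F_\pi\subset P_\pi$ be the open subscheme where distinct blocks
have distinct positions. Sorting screens according to which points coincide
gives the decomposition
\begin{equation}\label{Pdec}
P_\pi=\bigsqcup_{\rho\geq\pi,\ |\rho|\geq 2}F_\rho .
\end{equation}
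In particular, the $F_\rho$ with $|\rho|\geq 2$ decompose $P_S$.

\begin{lemma}\label{root}
The subscheme of $T_S$ on which $x_S\in F_\rho$ is isomorphic to
$F_\rho\times\prod_{B\in\rho}T_B$, by means of $x_S$ and the forgetful maps.
On it, $x_I=x_S|_I$ for every $I$ not contained in a block of $\rho$.
\end{lemma}

\begin{proof}
Consider points with values in an arbitrary scheme. If $I$ is not contained
in a block, then $x_S|_I$ vanishes nowhere, so \eqref{defT} forces
$x_I=x_S|_I$.

Conversely, take $x_S\in F_\rho$ and a point of each $T_B$, and define the
missing screens by this formula. We check \eqref{defT} for $J\subset I$. If
$I$ lies in a block $B$, the condition is one of those defining $T_B$.
Otherwise $x_I|_J=x_S|_J$, which is zero if $J$ lies in a block and is $x_J$
if it does not.
\end{proof}

\section{Grothendieck classes}\label{GrSec}

The classes $[F_\rho]$ can have negative coefficients. In this section we
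regroup them, by \eqref{Pdec}, into classes of projective spaces.

\subsection{The class of $T_{d,n}$}

Put $u_S=1$ if $|S|=1$. For $|S|\geq 2$ define recursively
\begin{equation}\label{defu}
u_S=\sum_{|\pi|\geq 2}\bigl([P_\pi]-1\bigr)\,u^\pi,
\qquad\text{where}\quad u^\pi=\prod_{B\in\pi}u_B .
\end{equation}
Here and below, $\pi$ and $\rho$ run over partitions of $S$. Every $u_S$
belongs to $\N[\bL]$, because $[\P^r]-1=\bL+\cdots+\bL^r$.

\begin{proposition}\label{positive}
One has $[T_S]=\sum_\pi u^\pi$, the sum being over all partitions of $S$. In
particular, $[T_S]\in\N[\bL]\subset\N[\bT]$.
\end{proposition}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. For $|S|\geq 2$,
\begin{align*}
[T_S]
&=\sum_{|\rho|\geq 2}[F_\rho]\prod_{B\in\rho}[T_B]
&&\text{by Lemma \ref{root},}\\
&=\sum_{|\rho|\geq 2}[F_\rho]\sum_{\pi\leq\rho}u^\pi
&&\text{by induction,}\\
&=\sum_{|\pi|\geq 2}[P_\pi]\,u^\pi
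&&\text{by \eqref{Pdec},}\\
&=u_S+\sum_{|\pi|\geq 2}u^\pi
&&\text{by \eqref{defu}.}
\end{align*}
Finally, $u_S$ is the term $u^\pi$ of the partition with one block.
\end{proof}

\begin{example}
Write $u_n$ for $u_S$ with $|S|=n$. For $d=1$ we find $u_2=0$, $u_3=\bL$,
$u_4=\bL+\bL^2$ and $u_5=\bL+11\bL^2+\bL^3$. Hence
\begin{align*}
[\overline M_{0,5}]&=1+4u_3+u_4=1+5\bL+\bL^2,\\
[\overline M_{0,6}]&=1+10u_3+5u_4+u_5=1+16\bL+16\bL^2+\bL^3 .
\end{align*}
\end{example}

\begin{remark}\label{credit}
Expanding \eqref{defu} writes $[T_S]$ as a sum over forests, in which a vertex
with $k\geq 2$ children has weight $\bL+\cdots+\bL^{d(k-1)-1}$. This sum
counts the monomial basis of Yuzvinsky and Gaiffi \cite{Yu,Ga}; see
\cite{DHSS} for $T_{d,n}$ as a wonderful model. In \cite[\S 3]{EFMPV}, such a
basis is combined with a numerical form of \eqref{Pdec} and an inversion in
the incidence algebra to prove, for all polymatroids, recursions that include
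the numerical form of Lemma \ref{root}. Here the lemma comes directly from the
equations, so neither the Chow ring nor its basis is needed.
\end{remark}

\subsection{Generating series and $\F_{1^m}$-points}

This subsection is not used in the proof of Theorem \ref{main}. It shows that
the differential equation of \cite{Man,CGK}, in the form given in
\cite[\S 3]{MM}, follows from the computation above. Consider the series with
coefficients in $\Q[\bL]$
\[
\psi=\sum_{n\geq 1}[T_{d,n}]\frac{t^n}{n!},\qquad
u=\sum_{n\geq 1}u_n\frac{t^n}{n!},\qquad
g(z)=\sum_{k\geq 2}[\P^{d(k-1)-1}]\frac{z^k}{k!}.
\]
Proposition \ref{positive} says that $1+\psi=e^u$, and the third equality in
its proof says that $\psi=t+g(u)$. Comparing coefficients gives
$g'=[\P^{d-1}](e^z-1)+\bL^d g$. Therefore
\[
\psi'=1+\bigl([\P^{d-1}]\psi+\bL^d(\psi-t)\bigr)\frac{\psi'}{1+\psi},
\]
which rearranges to
\[
\bigl(1+\bL^d t-\bL[\P^{d-1}]\psi\bigr)\psi'=1+\psi .
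\]
Setting $\bL=m+1$ gives the equation of \cite{MM} for the numbers of
$\F_{1^m}$-points.

\section{Constructible torifications of the moduli spaces}\label{ctorSec}

We first decompose the spaces of screens, and then intersect the resulting
decomposition of their product with $T_S$.

\subsection{Constructible torification of $P_I$}

The \emph{pattern} of a screen $(p_i)_{i\in I}$ is the $d$-tuple
$\sigma=(\sigma_1,\ldots,\sigma_d)$ of partitions of $I$ in which $i$ and $j$
share a block of $\sigma_a$ exactly when $p_i$ and $p_j$ have the same $a$-th
coordinate. These linear equations and inequations define a locally closed
subscheme $Z_\sigma\subset P_I$. The $Z_\sigma$ decompose $P_I$; they are the
usual strata of a hyperplane arrangement.

\begin{lemma}\label{Ztor}
Each $Z_\sigma$ is the complement of a finite union of subtori in a split
torus, and belongs to $\cC_{\F_1}$.
\end{lemma}

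\begin{proof}
Choose $s\in I$ and translate $p_s$ to the origin. For each $a$ and each block
$B\in\sigma_a$ not containing $s$, let $y_{a,B}$ be the common $a$-th
coordinate of the points of $B$. The $y_{a,B}$ are homogeneous coordinates on
the linear subspace of $P_I$ cut out by the equations of $Z_\sigma$. Let $G$
be the torus where none of them vanishes. Then $Z_\sigma$ is the complement in
$G$ of the subtori $y_{a,B}=y_{a,B'}$ with $B\neq B'$.

The part removed is the disjoint union of the $Z_{\sigma'}$, where
$\sigma'\neq\sigma$ arises from $\sigma$ by merging blocks that do not contain
$s$. These belong to $\cC_{\F_1}$ by induction on the total number of blocks,
and hence so does $Z_\sigma$.
\end{proof}

\subsection{Constructible torification of $T_{d,n}$}

The \emph{type} of a point $x$ of $T_S$ is the list $\tau=(\tau(I))_I$ of the
patterns of all its screens. For each type that occurs, put
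\[
C_\tau=T_S\cap\prod_I Z_{\tau(I)} .
\]
These subschemes form a decomposition of $T_S$.

\begin{theorem}\label{torified}
The decomposition by type makes $T_S$ an $\F_1$-constructible set.
\end{theorem}

\begin{proof}
By Proposition \ref{positive} and Lemma \ref{Ztor}, it suffices to show that
each $C_\tau$ is a product of schemes of the form $Z_\sigma$. For $|S|=1$ it
is the empty product. For $|S|\geq 2$ we have $Z_{\tau(S)}\subset F_\rho$,
where $\rho$ is the coarsest common refinement of the $d$ partitions in
$\tau(S)$. If $I$ is not contained in a block of $\rho$, then $x_I=x_S|_I$ by
Lemma \ref{root}. So $\tau(I)$ is the restriction of $\tau(S)$, and the
condition $x_I\in Z_{\tau(I)}$ follows from $x_S\in Z_{\tau(S)}$. The
isomorphism of that lemma thus restricts to
\[
C_\tau\simeq Z_{\tau(S)}\times\prod_{B\in\rho}C_{\tau|_B},
\]
where $\tau|_B=(\tau(I))_{I\subset B}$. We conclude by induction on $|S|$.
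\end{proof}

\begin{remark}
For $d=1$ a pattern is a single partition $\rho$, and
$Z_\rho\simeq M_{0,|\rho|+1}$. The $C_\tau$ are then the strata by dual tree,
on which the construction in \cite[\S 6]{MM} is also based. For $d\geq 2$,
that construction identifies the open stratum with an open subset of
$(\A^d\smallsetminus\{\mathbf 0,\mathbf 1\})^{n-2}$. This step needs a
correction, since homotheties preserve the direction of $p_2-p_1$; for
instance, $T_{d,2}=\P^{d-1}$. The proof above does not use that identification.
\end{remark}

\section{Morphisms and the operad structure}\label{opSec}

It remains to follow the type of a point through the structure maps.

\begin{theorem}\label{strong}
Relabellings, forgetful maps and operad compositions are strong morphisms for
the decompositions by type.
\end{theorem}

\begin{proof}
We must show that the types of the arguments determine the type of the value.
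A relabelling relabels the list of patterns, and a forgetful map passes to a
sublist. For the composition \eqref{compose}, the pattern of $x_I$ is that of
$z^r_I$ if $f(I)=\{r\}$. Otherwise it is the inverse image of the pattern of
$y_{f(I)}$ under $f:I\to f(I)$.
\end{proof}

Theorems \ref{torified} and \ref{strong}, together with Remark \ref{d1}, prove
Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{ACM} P.~Aluffi, S.~Chen, M.~Marcolli,
\emph{Log concavity of the Grothendieck class of $\overline{\mathcal M}_{0,n}$},
arXiv:2402.02646.

\bibitem{BK} G.~B\'erczi, Y.-H.~Kiem,
\emph{Stratified motivic invariants and bivariate deformations of Poincar\'e
polynomials}, arXiv:2607.23890.

\bibitem{CGK} L.~Chen, A.~Gibney, D.~Krashen,
\emph{Pointed trees of projective spaces},
J. Algebraic Geom. 18 (2009), 477--509; arXiv:math/0505296.

\bibitem{DHSS} V.~Dotsenko, E.~Hoefel, S.~Shadrin, G.~Solomadin,
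\emph{Operads of moduli spaces of points in $\mathbb C^d$ revisited},
arXiv:2509.20331.

\bibitem{EFMPV} C.~Eur, L.~Ferroni, J.~P.~Matherne, R.~Pagaria, L.~Vecchi,
\emph{Building sets, Chow rings, and their Hilbert series}, arXiv:2504.16776.

\bibitem{Fo} T.~Foster,
\emph{Higher configuration operads by way of quiver Grassmannians},
arXiv:1211.4525.

\bibitem{FM} W.~Fulton, R.~MacPherson,
\emph{A compactification of configuration spaces},
Ann. of Math. 139 (1994), 183--225.

\bibitem{Ga} G.~Gaiffi,
\emph{Blowups and cohomology bases for De Concini--Procesi models of subspace
arrangements}, Selecta Math. 3 (1997), 315--333.

\bibitem{Ge} E.~Getzler,
\emph{Operads and moduli spaces of genus $0$ Riemann surfaces},
in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995, 199--230.

\bibitem{EGA} A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie},
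Publ. Math. IH\'ES 32 (1967).

\bibitem{Kap} M.~Kapranov,
\emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$},
J. Algebraic Geom. 2 (1993), 239--262.

\bibitem{Ke} S.~Keel,
\emph{Intersection theory of moduli space of stable $n$-pointed curves of genus
zero}, Trans. Amer. Math. Soc. 330 (1992), 545--574.

\bibitem{Kn} F.~Knudsen,
\emph{The projectivity of the moduli space of stable curves, II},
Math. Scand. 52 (1983), 161--199.

\bibitem{LL} J.~L\'opez Pe\~na, O.~Lorscheid,
\emph{Torified varieties and their geometries over $\F_1$},
Math. Z. 267 (2011), 605--643.

\bibitem{Man} Yu.~I.~Manin,
\emph{Generating functions in algebraic geometry and sums over trees},
in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995, 401--417.

\bibitem{MM} Yu.~I.~Manin, M.~Marcolli,
\emph{Moduli operad over $\F_1$}, arXiv:1302.6526.

\bibitem{We} C.~Westerland,
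\emph{Operads of moduli spaces of points in $\mathbb C^d$}, arXiv:1005.2002.

\bibitem{Yu} S.~Yuzvinsky,
\emph{Cohomology bases for the De Concini--Procesi models of hyperplane
arrangements and sums over trees}, Invent. Math. 127 (1997), 319--335.

\end{thebibliography}

\end{document}
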